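\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\tc}{(\mathcal{X},\mathcal{L})}
\newcommand{\tcL}{(\mathcal{X}_{\mathrm{Loe}},\mathcal{L}_{\mathrm{Loe}})}
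\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of Ito's theorem on Loewy filtrations]{A short proof of Ito's theorem on Loewy filtrations and K-stability of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Fano manifold whose automorphism group is not reductive cannot be K-polystable.
Codogni and Dervan conjectured that the Loewy filtration of the anticanonical ring always detects this,
and Ito showed that a smooth toric Fano $3$-fold violates the conjecture.
We give a short and elementary proof of Ito's theorem,
in which the Donaldson--Futaki invariant is read off from the Jordan blocks of a single derivation.
\end{abstract}

\maketitle

\section{Introduction}

A complex Fano manifold $X$ carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{Be,CDS,Ti},
and such a metric forces $\Aut(X)$ to be reductive \cite{Ma}.
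So if $\Aut(X)$ is not reductive, some test configuration $\tc$ \emph{destabilizes} $X$:
either its Donaldson--Futaki invariant $\DF\tc$ is negative,
or the invariant vanishes although $\tc$ is not of product type.
An algebraic proof of this fact is given in \cite{ABHX}.

Codogni and Dervan \cite{CD1} proposed a canonical candidate for $\tc$.
They let the unipotent radical of $\Aut(X)$ act on the ring $\bigoplus_{d\geq 0}H^0(X,-dK_X)$,
and took the \emph{Loewy filtration} of this representation (see also \cite{CD2}).
When this filtration is finitely generated, it defines a test configuration $\tcL$.
Their conjecture \cite[Conjecture B]{CD1} contains the following statement.

\begin{conj}\label{conj}
If a Fano manifold $X$ has non-reductive automorphism group and finitely generated Loewy filtration,
then $X$ is destabilized by $\tcL$.
\end{conj}

Ito disproved Conjecture~\ref{conj}. Our aim is a simpler proof of his result.

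\begin{thm}[{\cite[Theorem 1.3]{It}}]\label{thm_main}
For some smooth toric Fano $3$-fold $X$, the group $\Aut(X)$ is not reductive,
the Loewy filtration is finitely generated, and $\DF\tcL>0$.
This $X$ is therefore not destabilized by $\tcL$.
\end{thm}

The proof in \cite{It} goes through the general theory of toric varieties.
It finds the unipotent radical and its action from the theory of roots and the Cox ring,
and uses a structure lemma on reflexive polytopes to turn the Loewy filtration into a concave function.
It then applies the toric formulas for the Donaldson--Futaki and Ding invariants,
with a criterion for the two to agree, and integrates over a $3$-dimensional polytope.

None of these tools is needed below.
We take the same $3$-fold, but view it as the blow-up of $\PP^2\times\PP^1$ along two disjoint lines.
The unipotent radical is then the group of translations $z\mapsto z+\alpha$ of $\PP^1$,
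and the Loewy filtration consists of the images of the powers of $\partial/\partial z$.
The Jordan blocks of $\partial/\partial z$ on $H^0(X,-dK_X)$ have size at most $2d+1$.
By recording only how far each block falls short of this bound,
we reduce the total weight to the single sum $\sum_{j=1}^d j\bigl((2d+1)^2-j^2\bigr)$,
and $\DF\tcL$ follows from its definition.
Besides basic facts on blow-ups and algebraic groups, we use only Gordan's lemma.

The variety, the splitting of its spaces of sections into spaces of polynomials in one variable,
and the value $\DF\tcL=21/160$ are due to Ito \cite[Section 4]{It}; no result of that paper is assumed here.
Counting monomials is how Codogni and Dervan treat blow-ups of $\PP^2$ in \cite{CD1}.
Descending automorphisms along a blow-up is a standard method.
It is used throughout \cite{CPS}, where $\Aut^0(X)$ is determined for all smooth Fano $3$-folds (ours is No.~4.9).

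\vspace{2mm}
Section~\ref{sec_K} fixes the definitions and expresses the weight in terms of Jordan blocks.
Section~\ref{sec_X} describes the $3$-fold, and Section~\ref{sec_ex} proves Theorem~\ref{thm_main}.
The ground field is $\CC$.

\section{K-stability and filtrations}\label{sec_K}

In this section $X$ is any Fano manifold. We write $R_d=H^0(X,-dK_X)$ and $R=\bigoplus_{d\geq0}R_d$.

\subsection{Donaldson--Futaki invariants}

Let $\{\calf_iR\}_{i\in\Z}$ be an exhaustive decreasing filtration of $R$ by graded subspaces $\calf_iR=\bigoplus_d\calf_iR_d$.
We call it \emph{finitely generated} if
\[
\bigoplus_{i\in\Z}(\calf_iR)\,t^{-i}\subset R[t,t^{-1}]
\]
is a finitely generated $\CC[t]$-subalgebra.
The $\Proj$ of this algebra over $\A^1=\Spec\CC[t]$, polarized by $\calo(1)$, is then a test configuration $\tc$ of $X$.
For $d\gg0$, the Hilbert function and the total weight of its central fiber are
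\[
h(d)=\dim R_d,\qquad w(d)=\sum_{i\in\Z} i\,\dim\bigl(\calf_iR_d/\calf_{i+1}R_d\bigr).
\]
The \emph{Donaldson--Futaki invariant} \cite{Do} is defined by the expansion
\begin{equation}\label{eq_DF}
\frac{w(d)}{d\,h(d)}=\mathrm{const}-\frac{\DF\tc}{2d}+O(d^{-2})\qquad(d\to\infty).
\end{equation}
This is the normalization of \cite{BHJ} and \cite{It}. That of \cite{CD1} differs by a positive factor.

\subsection{Loewy filtrations}

Let $U$ be the unipotent radical of the linear algebraic group $\Aut(X)$. It acts naturally on each $R_d$.

\begin{defn}[\cite{CD1}]
Put $\calf^L_iR_d=R_d$ for $i\leq0$.
For $i>0$, let $\calf^L_iR_d$ be the smallest $U$-submodule of $\calf^L_{i-1}R_d$ such that $U$ acts trivially on the quotient.
The spaces $\calf^L_iR=\bigoplus_d\calf^L_iR_d$ form the \emph{Loewy filtration} of $X$.
\end{defn}

\begin{lem}\label{lem_Jordan}
Suppose that $U\simeq\GG_a$ and that $\alpha\in U$ acts on $R_d$ as $\exp(\alpha D)$, where $D$ is nilpotent with Jordan blocks of sizes $n_1,\dots,n_r$.
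Then $\calf^L_iR_d=D^iR_d$ for $i\geq0$, and the weight of the Loewy filtration satisfies
\begin{equation}\label{eq_defect}
d\,h(d)-w(d)=\frac12\sum_{k=1}^r n_k\,(2d+1-n_k).
\end{equation}
\end{lem}

\begin{proof}
The submodules of $R_d$ are the $D$-stable subspaces.
For submodules $W'\subset W$, the action on $W/W'$ is trivial if and only if $DW\subset W'$.
The smallest such $W'$ is $DW$, which proves the first claim.
A block of size $n$ therefore contributes $n$ to $h(d)$ and $0+1+\dots+(n-1)=n(n-1)/2$ to $w(d)$.
This gives \eqref{eq_defect}.
\end{proof}

\section{A toric Fano 3-fold}\label{sec_X}

Let $Y=\PP^2\times\PP^1$, with coordinates $([x_0:x_1:x_2],[z_0:z_1])$.
From now on, $\pi\colon X\to Y$ is the blow-up along the two disjoint lines
\[
C_1=\{x_1=x_2=0\},\qquad C_2=\{x_0=z_0=0\}.
\]
Let $E_1,E_2$ be the exceptional divisors, and let $H,F$ be the pullbacks of $\calo_Y(1,0)$, $\calo_Y(0,1)$.
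These four classes form a basis of $\Pic(X)$, and
\[
-K_X=\pi^*(-K_Y)-E_1-E_2=3H+2F-E_1-E_2.
\]
We use the coordinates $x=x_1/x_0$, $y=x_2/x_0$, $z=z_1/z_0$ on $\A^3=\{x_0z_0\neq0\}\subset Y$.

\subsection{The anticanonical ring}

\begin{lem}\label{lem_Fano}
$X$ is a smooth toric Fano $3$-fold.
\end{lem}

\begin{proof}
The center $C_1\cup C_2$ is smooth and invariant under the torus which scales $x,y,z$.
So $X$ is smooth, projective and toric.
By the equations of $C_1$ and $C_2$, each of the four summands in
\[
-K_X=H+F+(H-E_1)+(H+F-E_2)
\]
is base point free.
A curve contracted by $|-K_X|$ would have degree zero on each summand, hence on all of $\Pic(X)$, which is impossible.
Thus $|-K_X|$ defines a finite morphism, and $-K_X$ is ample.
\end{proof}

The section $\theta=x_0^3z_0^2$ of $-K_Y\simeq\calo_Y(3,2)$ has no zero on $\A^3$,
so it is a constant multiple of $\partial_x\wedge\partial_y\wedge\partial_z$ there.

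\begin{lem}\label{lem_sections}
The space $R_d$ has a basis formed by the monomials $x^ay^bz^c\theta^d$ with
\begin{equation}\label{eq_basis}
a,b,c\geq0,\qquad d\leq a+b\leq 3d,\qquad c\leq\min\{2d,\ 4d-a-b\}.
\end{equation}
\end{lem}

\begin{proof}
The space $R_d$ consists of the forms of bidegree $(3d,2d)$ vanishing to order at least $d$ along both $C_1$ and $C_2$.
As these lines are cut out by coordinates, a form has this property if and only if all of its monomials do.
The monomials of bidegree $(3d,2d)$ are
\[
x^ay^bz^c\theta^d=x_0^{3d-a-b}x_1^ax_2^b\,z_0^{2d-c}z_1^c\qquad(a,b,c\geq0,\ a+b\leq3d,\ c\leq2d).
\]
Their orders along $C_1$ and $C_2$ are $a+b$ and $5d-a-b-c$ respectively.
\end{proof}

\subsection{The automorphism group}

\begin{lem}\label{lem_aut}
The unipotent radical $U$ of $\Aut(X)$ is the group of translations $(x,y,z)\mapsto(x,y,z+\alpha)$, $\alpha\in\CC$.
In particular, $\Aut(X)$ is not reductive.
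\end{lem}

\begin{proof}
The identity component $\Aut^0(X)$ acts trivially on the lattice $\Pic(X)$.
Hence it preserves $|H|$ and $|F|$, which define the two components of $\pi$,
and every $g\in\Aut^0(X)$ descends to some $\bar g\in\PGL_3\times\PGL_2$.
This $\bar g$ preserves $C_1\cup C_2$, the locus over which $\pi$ is not an isomorphism.
It cannot exchange the two lines, since only $C_1$ is a fiber of $Y\to\PP^2$.
So $\bar g$ preserves the point $[1:0:0]$ and the line $\{x_0=0\}$ in $\PP^2$, and the point $\{z_0=0\}$ in $\PP^1$.
That is, it has the form
\[
\bigl((x,y),z\bigr)\longmapsto\bigl(A(x,y),\ \lambda z+\alpha\bigr),\qquad A\in\GL_2,\ \lambda\in\CC^\times,\ \alpha\in\CC.
\]
Conversely, these maps form a connected group which preserves $C_1$ and $C_2$, and so acts on $X$.
Thus $\Aut^0(X)=\GL_2\times(\GG_a\rtimes\GG_m)$, whose unipotent radical is $\GG_a$.
\end{proof}

\section{The counterexample}\label{sec_ex}

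Translations fix $\partial_x\wedge\partial_y\wedge\partial_z$, and hence $\theta$.
By Lemma~\ref{lem_aut} and Taylor's formula, $U$ acts on $R_d\subset\CC[x,y,z]\,\theta^d$ by the operators $\exp(\alpha D)$ with $D=\partial/\partial z$.
So Lemma~\ref{lem_Jordan} applies.

\begin{prop}\label{prop_fg}
The Loewy filtration of $X$ is finitely generated.
\end{prop}

\begin{proof}
For $i\geq0$, passing from $R_d$ to $\calf^L_iR_d=D^iR_d$ lowers the upper bound for $c$ in \eqref{eq_basis} by $i$.
Hence $\bigoplus_{i\in\Z}(\calf^L_iR)\,t^{-i}$ is spanned by the monomials $x^ay^bz^c\theta^dt^{-i}$ with
\[
a,b,c,d\geq0,\qquad d\leq a+b\leq3d,\qquad \max\{c,\ c+i\}\leq\min\{2d,\ 4d-a-b\}.
\]
These conditions define a rational convex polyhedral cone in $\mathbb{R}^5$.
By Gordan's lemma \cite[Section 1.2]{Fu}, the lattice points of such a cone form a finitely generated monoid.
So the span is a finitely generated algebra, and it contains $\CC[t]$.
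\end{proof}

\begin{prop}\label{prop_DF}
$\DF\tcL=21/160$.
\end{prop}

\begin{proof}
Put $m=2d+1$ and $T=d(d+1)/2$, so that
\[
m^2=8T+1,\qquad\sum_{j=1}^dj=T,\qquad\sum_{j=1}^dj^2=\frac{mT}{3},\qquad\sum_{j=1}^dj^3=T^2.
\]
The monomials of Lemma~\ref{lem_sections} with a fixed pair $(a,b)$ span one Jordan block of $D$.
Write $a+b=2d+j$, where $-d\leq j\leq d$.
For each $j$ there are $m+j$ such blocks. Their size is $m$ if $j\leq0$, and $m-j$ if $j>0$.
Adding up the sizes, and then applying \eqref{eq_defect}, we get
\begin{align}
h(d)&=\sum_{j=-d}^d(m+j)\,m-\sum_{j=1}^d(m+j)\,j=m^3-\frac{4mT}{3}=\frac{m\,(20T+3)}{3},\label{eq_h}\\
d\,h(d)-w(d)&=\frac12\sum_{j=1}^d(m+j)(m-j)\,j=\frac{m^2T-T^2}{2}=\frac{T\,(7T+1)}{2}.\label{eq_w}
\end{align}
Since $1/T=O(d^{-2})$, it follows that
\[
\frac{w(d)}{d\,h(d)}
=1-\frac34\cdot\frac{7T+1}{20T+3}\cdot\frac{d+1}{2d+1}
=1-\frac{21}{160}\Bigl(1+\frac1{2d}\Bigr)+O(d^{-2}).
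\]
Comparison with \eqref{eq_DF} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemmas~\ref{lem_Fano} and~\ref{lem_aut}, $X$ is a smooth toric Fano $3$-fold and $\Aut(X)$ is not reductive.
Its Loewy filtration is finitely generated by Proposition~\ref{prop_fg}, and $\DF\tcL>0$ by Proposition~\ref{prop_DF}.
\end{proof}

\begin{rem}
The sign does not depend on the particular constants in \eqref{eq_h} and \eqref{eq_w}.
As polynomials in $d+\frac12$, the function $h(d)$ is odd of degree $3$ and $d\,h(d)-w(d)$ is even of degree $4$.
Therefore
\[
d-\frac{w(d)}{h(d)}=\kappa\Bigl(d+\frac12\Bigr)+O(d^{-1})
\]
for some $\kappa\neq0$, and \eqref{eq_DF} says that $\DF\tcL=\kappa$.
By \eqref{eq_defect}, $\kappa$ is positive because no Jordan block has size greater than $2d+1$.
\end{rem}

\end{document}
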